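\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\overline{h}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Algebraic Markov chains and growth of Betti numbers]
{A class of smooth algebraic Markov chains whose Betti numbers have no growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic Markov chain consists of a complex projective variety $V$ and a correspondence $\Gamma\subset V\times V$. Its words of length $n$ form a projective variety $V_n$. We show that the total Betti number of $V_n$ need not have an exponential growth rate, even if every $V_n$ is nonsingular, irreducible and of the expected dimension. We determine all pairs of positive numbers that occur as the lower and upper growth rates of an algebraic Markov chain. For smooth mixing chains the growth rate exists, and above an absolute constant its values are exactly the lower semicomputable numbers.
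\end{abstract}

\keywords{Algebraic correspondence, subshift, Betti number, entropy, computable real number.}
\subjclass[2020]{Primary 37B10, 14F25; Secondary 37B40, 03D78}

\maketitle

\section{Introduction}

Let $V$ be a nonempty complex projective variety, possibly reducible. Let $\Gamma\subset V\times V$ be a Zariski closed subset whose two projections to $V$ are surjective. The pair $(V,\Gamma)$ is called an {\it algebraic Markov chain}. It defines the shift invariant space of all sequences $(v_i)_{i\in\Z}$ with $(v_i,v_{i+1})\in\Gamma$. The words of length $n$ in this space form the projective variety
$$
V_n=\{(v_1,\dots,v_n)\in V^n \mid (v_i,v_{i+1})\in\Gamma \text{ for } 1\le i<n\}.
$$
For a variety $Y$, we write $b(Y)=\sum_i\dim H^i(Y,\Q)$ for its total Betti number. Put
\begin{equation}
\hl(V,\Gamma)=\liminf_{n\to\infty}\frac1n\log b(V_n),\qquad
\hu(V,\Gamma)=\limsup_{n\to\infty}\frac1n\log b(V_n).
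\end{equation}
When the two numbers agree, we call the common value the {\it homological entropy} of the chain and denote it by $h(V,\Gamma)$.

If $V$ is a finite set, the chain is a topological Markov shift and $b(V_n)$ counts its words. Then $h(V,\Gamma)$ exists and equals the topological entropy (cf. \cite{LM}). It is the logarithm of an algebraic integer, and its possible values were determined by Lind \cite{Li}. General algebraic Markov chains are subshifts of finite type in Gromov's symbolic algebraic geometry \cite{Gr1}. In \cite{Gr2}, Gromov proposed to obtain invariants of such spaces by averaging invariants of their finite-dimensional approximations, beginning with dimension and homology. The sequence $\dim V_n$ is subadditive, so that its average exists. For a function averaged along the Cartesian powers of a compact manifold, Bertelson and Gromov \cite{BG} constructed a homological entropy by means of cup products. The sequence $b(V_n)$, however, is in general neither submultiplicative nor supermultiplicative. This leaves the problem whether every algebraic Markov chain has a homological entropy, and which numbers appear. We know of no earlier answer to it.

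We say that $(V,\Gamma)$ is {\it smooth} if every $V_n$, regarded as the scheme $\Gamma\times_V\cdots\times_V\Gamma$, is nonsingular and irreducible of the expected dimension
$$
\dim V+(n-1)(\dim\Gamma-\dim V).
$$
In this case $V_n$ is a transversal intersection in $V^n$. Its Chern class is then a product of classes coming from adjacent factors, and its Euler characteristic satisfies a linear recurrence in $n$. Smooth chains are therefore the case in which one would most expect regular behavior. We say that $(V,\Gamma)$ is {\it mixing} if for some $k\ge2$ the map $V_k\to V\times V$ given by the first and the last coordinates is surjective.

A real number is {\it lower semicomputable} if it is the supremum of a computable sequence of rational numbers. It is a {\it $\Sigma_2$-number} (resp. {\it $\Pi_2$-number}) if it is the limit inferior (resp. limit superior) of such a sequence (\cite{ZW}).

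In this paper, we answer the existence problem in the negative, within the class of smooth chains, and describe the growth rates which occur. Our results are collected in the following theorem.

\begin{thm}[Theorem \ref{thm:example}, Theorem \ref{thm:pairs} and Theorem \ref{thm:mixing}]\label{thm:main}
There is an absolute constant $h_0$ for which the following assertions hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There exists a smooth algebraic Markov chain with
$$
\hl(V,\Gamma)<\hu(V,\Gamma).
$$
One may take for $V$ the blow-up of a $15$-dimensional abelian variety along four disjoint translates of abelian subvarieties.
\item Let $h_0\le\eta_-\le\eta_+<\infty$. There exists a smooth algebraic Markov chain with $\hl(V,\Gamma)=\eta_-$ and $\hu(V,\Gamma)=\eta_+$ if and only if $\eta_-$ is a $\Sigma_2$-number and $\eta_+$ is a $\Pi_2$-number.
\item Every smooth mixing algebraic Markov chain has a homological entropy. A real number $\eta\ge h_0$ is the homological entropy of such a chain if and only if it is lower semicomputable.
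\end{enumerate}
\end{thm}

In particular, the homological entropy of a smooth mixing chain can be the logarithm of a transcendental number, and it can be uncomputable. If $V$ is allowed to be disconnected, the criterion in (ii) holds for all $0<\eta_-\le\eta_+$ (Proposition \ref{prop:all}). We do not determine the values below $h_0$ for smooth chains, nor the pairs with $\eta_-=0$.

The construction rests on an elementary fact about an elliptic curve $E$. For integers $r$ and $s\ne0$, the curve $\{rx+sy=0\}$ in $E^2$ is nonsingular and has $\gcd(r,s)^2$ components. If $|s|$ is much larger than $|r|$, the number of components detects whether $r=0$, although transversality never fails. We let $r$ and $s$ be computed from a word by integer matrices, and make the Betti numbers of these curves appear in those of $V_n$ by blowing up.

Descriptions of entropies by computability classes go back to Hochman and Meyerovitch \cite{HM} for multidimensional shifts of finite type, and to Hochman \cite{Ho} for cellular automata. Anick \cite{An} encoded Diophantine equations in the Betti numbers of loop spaces. To express a computation by integer matrices we use the classical methods of Post \cite{Po1}, \cite{Po2} and Paterson \cite{Pa}.

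\section{Algebraic Markov chains and Betti numbers of blow-ups}

We begin with the restrictions which the growth rates must satisfy.

\begin{lem}\label{lem:comp}
For every algebraic Markov chain, the sequence $b(V_n)$ is computable and grows at most exponentially. Hence $\hl(V,\Gamma)$ is a $\Sigma_2$-number and $\hu(V,\Gamma)$ is a $\Pi_2$-number.
\end{lem}

\begin{proof}
Embed $V$ in a projective space, and identify the latter with the real algebraic set of Hermitian projections of rank one. Then $V_n$ is a compact subset of $\mathbb{R}^{Nn}$ defined by polynomial equations of degree at most $k$, where $N$ and $k$ do not depend on $n$. Milnor's bound \cite{Mi} gives $b(V_n)\le k(2k-1)^{Nn-1}$.

The coefficients of the equations of $V$ and $\Gamma$ generate a finite extension of a purely transcendental field $\Q(t_1,\dots,t_r)$. Conjugation by an automorphism of $\mathbb{C}$ preserves Betti numbers, by the comparison with \'etale cohomology (\cite[Expos\'e XVI]{SGA}). We may thus assume that the $t_i$ are algebraically independent computable real numbers, for instance $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$. The real and imaginary parts of the coefficients then generate an ordered field in which arithmetic and comparison are effective. A triangulation of a compact semialgebraic set can be computed by arithmetic and comparison in the field of its coefficients (\cite{BPR}). Hence $b(V_n)$ is computable. The last assertion follows by approximating $\frac1n\log b(V_n)$ by a rational number within $\frac1n$.
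\end{proof}

\begin{lem}\label{lem:mix}
For a smooth chain, the sequence $b(V_n)$ is nondecreasing. If the chain is moreover mixing, then $h(V,\Gamma)$ exists and is lower semicomputable.
\end{lem}

\begin{proof}
A surjective morphism of nonsingular projective varieties induces an injection on rational cohomology (\cite[Lemma 7.28]{Vo}). Applied to $V_{n+1}\to V_n$, this proves the first assertion. Let $k$ be as in the definition of mixing. The first $n$ and the last $m$ coordinates define a surjection $V_{n+m+k-2}\to V_n\times V_m$, so that
$$
b(V_{n+m+k-2})\ge b(V_n)\,b(V_m).
$$
Thus the sequence $\log b(V_{n-k+2})$, $n\ge k-1$, is superadditive. By Fekete's lemma, $h(V,\Gamma)$ exists and equals $\sup_n(n+k-2)^{-1}\log b(V_n)$. This number is lower semicomputable by Lemma \ref{lem:comp}.
\end{proof}

We next record two standard facts in the form in which they will be used. Let $Y$ be a nonsingular projective variety. Let $Z_1,\dots,Z_n$ be nonsingular closed subvarieties, not necessarily connected, all of whose components have positive codimension. The family is {\it transversal} if, at each point of $Y$, the conormal spaces of those $Z_i$ which contain the point are linearly independent. For $J\subset\{1,\dots,n\}$, put $Z_J=\bigcap_{i\in J}Z_i$, where $Z_\emptyset=Y$. For $i\in J$ and a component $D$ of $Z_J$, let $c_i(D)$ be the codimension of $Z_i$ along $D$.

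\begin{lem}\label{lem:blow}
Suppose that the family is transversal, and let $\widetilde Y$ be the fiber product over $Y$ of the blow-ups of $Y$ along $Z_1,\dots,Z_n$. Then $\widetilde Y$ is nonsingular, it contains $Y\setminus\bigcup_iZ_i$ as a dense open subset, and
$$
b(\widetilde Y)=\sum_{J\subset\{1,\dots,n\}}\ \sum_{D\in\pi_0(Z_J)}b(D)\prod_{i\in J}(c_i(D)-1).
$$
\end{lem}

\begin{proof}
Near any point there are holomorphic coordinates in which the $Z_i$ through that point are defined by the vanishing of disjoint groups of coordinates. Hence $\widetilde Y$ is locally a product of a polydisc and of blow-ups of polydiscs at the origin. This proves the first two assertions.

We prove the formula by induction on $n$. Let $Y'$ be the fiber product of the first $n-1$ blow-ups, and let $Z'\subset Y'$ be the inverse image of $Z_n$. By the local description, $\widetilde Y$ is the blow-up of $Y'$ along $Z'$, and $Z'$ has the same codimensions as $Z_n$. Moreover $Z'$ is the fiber product of the blow-ups of $Z_n$ along $Z_i\cap Z_n$, $i<n$. These intersections form a transversal family in $Z_n$ with unchanged codimensions. Blowing up a connected nonsingular center $D$ of codimension $c$ increases the total Betti number by $(c-1)b(D)$ (\cite[Theorem 7.31]{Vo}). The induction hypothesis for $Y'$ now gives the terms with $n\notin J$, and that for $Z'$ gives the terms with $n\in J$.
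\end{proof}

We fix an elliptic curve $E$ for the rest of the paper. Integer matrices act on the powers of $E$ as homomorphisms.

\begin{lem}\label{lem:ker}
Let $\ell:\Z^k\to\Z$ be a homomorphism with image $g\Z$, where $g\ge1$. The kernel of $\ell:E^k\to E$ is a disjoint union of $g^2$ translates of an abelian subvariety of dimension $k-1$.
\end{lem}

\begin{proof}
After a change of basis of $\Z^k$ we have $\ell=(g,0,\dots,0)$, and $E$ has $g^2$ points killed by $g$.
\end{proof}

\section{The chains associated with linear systems}

Let $\A$ be a finite alphabet. A {\it linear system} $\MM=(M,\ell,\Lambda)$ of dimension $d$ over $\A$ consists of integer $d\times d$ matrices $M_a$, $a\in\A$, a surjective homomorphism $\ell:\Z^d\to\Z$, and a direct summand $\Lambda\subset\Z^d$ with $0<\rank\Lambda<d$. For a word $w=a_1\cdots a_m$, we write $M_w=M_{a_m}\cdots M_{a_1}$. We require that $\ell M_w\Lambda\ne0$ for all $w\in\A^*$, including the empty word. We define the positive integer $\gamma(w)$ by
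\begin{equation}
\ell M_w\Lambda=\gamma(w)\Z .
\end{equation}

We will attach two chains to $\MM$. In the {\it clocked} case, put $C=E$ and choose $\tau\in C$ of infinite order. In the {\it unclocked} case, put $C=0$ and $\tau=0$. Take two new symbols $\alpha,\omega$ and distinct points $y_a\in E$ for $a\in\A\cup\{\alpha,\omega\}$. Put $A=E^d$ and $A_\Lambda=\Lambda\otimes E\subset A$. In the abelian variety
$$
W=A\times A\times E\times C\times C
$$
with coordinates $(x,x',y,s,t)$, consider the subvarieties
\begin{align*}
Z_a&=\{y=y_a,\ x'=M_ax\},\qquad a\in\A,\\
Z_\alpha&=\{y=y_\alpha,\ x'\in A_\Lambda,\ s=0\},\\
Z_\omega&=\{y=y_\omega,\ \ell x=0,\ t=0\}.
\end{align*}
They are pairwise disjoint translates of abelian subvarieties. Their codimensions are
\begin{equation}\label{eq:codim}
c(a)=d+1,\quad c(\alpha)=1+d-\rank\Lambda+\dim C,\quad c(\omega)=2+\dim C,
\end{equation}
and all of them lie between $2$ and $d+1$. Let $Z$ be the union of these subvarieties, and let $V$ be the blow-up of $W$ along $Z$. We regard $x,x',s,t$ as morphisms defined on $V$, and put
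$$
\Gamma=\{(v_1,v_2)\mid x(v_2)=x'(v_1),\ s(v_2)=s(v_1)+\tau,\ t(v_2)=t(v_1)+\tau\}.
$$
Since $V\to W$ is surjective, so are both projections of $\Gamma$. We call $(V,\Gamma)$ the clocked, respectively unclocked, chain of $\MM$.

The equations of $\Gamma$, imposed on consecutive factors of $W^n$, define a variety
$$
W_n\cong A^{n+1}\times E^n\times C\times C .
$$
We use coordinates $(x_0,\dots,x_n;y_1,\dots,y_n;s,t)$ on $W_n$ in which its $i$-th projection to $W$ is
$$
p_i=(x_{i-1},x_i,y_i,s+i\tau,t+i\tau).
$$
Take one more symbol $o$ and put $Z_o=W$. For a word $u=u_1\cdots u_n$ over $\A\cup\{\alpha,\omega,o\}$, put
$$
Z(u)=\bigcap_{i=1}^np_i^{-1}(Z_{u_i}).
$$
Such a word has a unique decomposition
\begin{equation}\label{eq:dec}
u=w_0e_1w_1\cdots e_jw_j,\qquad w_i\in\A^*,\quad e_i\in\{\alpha,\omega,o\}.
\end{equation}
We set $e_0=e_{j+1}=o$. The number of occurrences of a symbol $a$ in $u$ is denoted by $|u|_a$.

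\begin{lem}\label{lem:strata}
In the clocked case, $Z(u)$ is empty if $|u|_\alpha\ge2$ or $|u|_\omega\ge2$. In all other cases, $Z(u)$ is a nonempty disjoint union of translates of an abelian subvariety, and the following assertions hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The codimension of $Z(u)$ is $\sum_{u_i\ne o}c(u_i)$, and $\dim Z(u)\le d+2+(d+1)j$.
\item The number of components of $Z(u)$ is at most $\prod_{i:\,e_{i+1}=\omega}\gamma(w_i)^2$. Equality holds if $e_i=\alpha$ whenever $e_{i+1}=\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
A symbol $u_i=\alpha$ imposes $s=-i\tau$, and a symbol $u_i=\omega$ imposes $t=-i\tau$. If $\tau$ has infinite order, two conditions of the same kind are incompatible. In the remaining cases, each of these symbols lowers the dimension of $C\times C$ by $\dim C$ and leaves it connected. Each symbol $u_i\ne o$ also fixes $y_i$, so that at most $j$ of the coordinates $y_i$ stay free.

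The decomposition \eqref{eq:dec} divides $x_0,\dots,x_n$ into $j+1$ consecutive groups, of which the $i$-th has $|w_i|+1$ members. No equation involves two groups. The symbols of $w_i$ express all members of the $i$-th group in terms of the first one, say $x$, and the last member is $M_{w_i}x$. The only further conditions on this group are
$$
x\in A_\Lambda\quad\text{if } e_i=\alpha,\qquad\qquad
\ell M_{w_i}x=0\quad\text{if } e_{i+1}=\omega .
$$
The form $\ell M_{w_i}$ is nonzero on $\Lambda$. The second condition therefore lowers the dimension by exactly one, whether or not the first is present. In view of \eqref{eq:codim}, this proves (i).

If $e_{i+1}\ne\omega$, then $x$ ranges over $A$ or $A_\Lambda$, which are connected. If both conditions are present, the set of solutions has $\gamma(w_i)^2$ components by Lemma \ref{lem:ker}. If only the second is present, it has $g^2$ components, where $g\Z=\ell M_{w_i}\Z^d\supset\gamma(w_i)\Z$. Since $g\le\gamma(w_i)$, we get (ii).
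\end{proof}

\begin{lem}\label{lem:trans}
The family $p_1^{-1}(Z),\dots,p_n^{-1}(Z)$ in $W_n$ is transversal. The scheme $V_n$ is the fiber product over $W_n$ of the blow-ups along its members.
\end{lem}

\begin{proof}
For a point of $W_n$, let $u_i=a$ if its image under $p_i$ lies on the component $Z_a$ of $Z$, and let $u_i=o$ if that image is not in $Z$. The point belongs to $Z(u)$. Each $p_i^{-1}(Z_{u_i})$ is a translate of a closed subgroup, and the Lie algebra of an intersection of closed subgroups is the intersection of their Lie algebras. By Lemma \ref{lem:strata} (i), the codimensions of the tangent spaces add up to the codimension of their intersection. Hence the conormal spaces are independent.

By the definition of $\Gamma$, we have $V_n=W_n\times_{W^n}V^n$. This is the fiber product over $W_n$ of the pullbacks of $V\to W$ under the maps $p_i$. Each $p_i$ is flat, and blowing up commutes with flat base change.
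\end{proof}

We thus arrive at the following description.

\begin{thm}\label{thm:chain}
Both chains of a linear system are smooth, and the unclocked chain is mixing. Their Betti numbers are given by
\begin{equation}\label{eq:betti}
b(V_n)=\sum_{|u|=n}T(u),\qquad T(u)=b(Z(u))\prod_{u_i\ne o}(c(u_i)-1),
\end{equation}
where $u$ runs over the words in $\A\cup\{\alpha,\omega,o\}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:blow} and Lemma \ref{lem:trans}, the scheme $V_n$ is nonsingular, irreducible and birational to $W_n$, and \eqref{eq:betti} holds. Its dimension $(d+1)n+d+2\dim C$ is an affine function of $n$, and hence is the expected one. In the unclocked case $(x,x'):V\to A\times A$ is surjective, so that any two points of $V$ are the ends of a word of length three.
\end{proof}

\section{The Betti numbers of $V_n$ and a chain without entropy}

In this section, we estimate the sum \eqref{eq:betti} and prove Theorem \ref{thm:main} (i). For a linear system of dimension $d$ over $\A$, put
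$$
N_m=d^m\sum_{w\in\A^m}\gamma(w)^2,\qquad N(z)=\sum_{m=0}^\infty N_mz^m,
$$
and
\begin{equation}\label{eq:rho}
\mu=3d\cdot4^{d+1},\qquad \rho=d\,|\A|+\mu .
\end{equation}
The constants $\mu$ and $\rho$ do not depend on the entries of the matrices.

\begin{lem}\label{lem:est}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For both chains, $b(V_n)\ge N_m$ whenever $m\le n-2$.
\item For the clocked chain,
$$
b(V_n)\le4^{d+2}(n^2+1)\max_{0\le m\le n}\rho^{\,n-m}N_m .
$$
\item For the unclocked chain, $\sum_nb(V_n)z^n<\infty$ whenever $z>0$ and $\mu zN(z)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in\A^m$ and $u=\alpha w\omega o^{\,n-m-2}$, Lemma \ref{lem:strata} (ii) gives $T(u)\ge d^m\gamma(w)^2$. Summing over $w$ proves (i).

An abelian variety of dimension $k$ has total Betti number $4^k$. Hence Lemma \ref{lem:strata} and \eqref{eq:codim} show that, for $u$ of length $n$ as in \eqref{eq:dec},
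\begin{equation}\label{eq:T}
T(u)\le4^{d+2}\Bigl(\frac\mu3\Bigr)^j d^{\,n-j}\prod_{i:\,e_{i+1}=\omega}\gamma(w_i)^2 .
\end{equation}
In this bound each symbol of $\A$ carries the weight $d$, and each of $\alpha,\omega,o$ carries the weight $\mu/3$. The sum of all the weights is $\rho$.

Consider the clocked chain. The words without $\omega$ contribute at most $4^{d+2}\rho^n\le4^{d+2}\rho^nN_0$. Any other word with $T(u)\ne0$ contains $\omega$ exactly once. Write it as $u'w\omega u''$ with $w\in\A^*$ maximal. There are at most $n^2$ possibilities for the pair of lengths $|u'|$ and $m=|w|$, and each of them contributes at most $4^{d+2}\rho^{\,n-m}N_m$. This proves (ii).

For (iii), extend the product in \eqref{eq:T} over all $i=0,\dots,j$, which can only increase it. We obtain
$$
\sum_{n\ge1}b(V_n)z^n\le4^{d+2}\sum_{j\ge0}(\mu z)^jN(z)^{j+1}<\infty. \qedhere
$$
\end{proof}

Our linear systems will all be obtained as follows. We call $r:\A^*\to\Z$ a {\it register function} if it is computed by finitely many integer registers with given initial values, where each symbol applies an integral affine map to the registers and $r(w)$ is an integral affine function of their final values. These are the $\Z$-rational series (cf. \cite{BR}). After adding a register with constant value $1$, we may write $r(w)=\ell M_w\xi$ with a primitive integer vector $\xi$.

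Let $r_1,\dots,r_k$ be register functions, $k\ge1$, each using at least one register besides the constant one. Fix a symbol $H\in\A$ and an integer $\lambda\ge2$. The function $\lambda^{|w|_H}$ has a representation of dimension one with $\ell=\xi=1$. Take the direct sum of these $k+1$ representations, let $\ell$ be the sum of their linear forms, and let $\Lambda$ be spanned by their initial vectors. The result is a linear system with
\begin{equation}\label{eq:gcd}
\gamma(w)=\gcd\bigl(r_1(w),\dots,r_k(w),\lambda^{|w|_H}\bigr).
\end{equation}

We first apply this to $\A=\{D,H\}$. Let $r_1(w)$ be the number of pairs consisting of an occurrence of $H$ and a later occurrence of $D$. It is computed by two registers starting at $0$: the symbol $H$ adds $1$ to the first, and $D$ adds the first to the second. Let $r_2(w)$ be the final value of one register which starts at $1$, is doubled by $D$, and is lowered by $1$ by $H$. The resulting linear system has dimension $d=3+2+1=6$, so that $\rho=294924$.

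\begin{lem}\label{lem:ex}
If $\lambda\ge4$, the clocked chain of this linear system satisfies
$$
\hl(V,\Gamma)\le\log\rho+\log\lambda,\qquad \hu(V,\Gamma)\ge2\log\lambda .
$$
\end{lem}

\begin{proof}
The functions $r_1$ and $r_2$ vanish together exactly on the words $D^iH^{2^i}$, $i\ge0$, and both are bounded by $2^{|w|}$ in absolute value. Hence $\gamma(D^iH^{2^i})=\lambda^{2^i}$, while $\gamma(w)\le2^{|w|}$ for all other words.

For $n=2^i+i+2$, Lemma \ref{lem:est} (i) gives $b(V_n)\ge\lambda^{2^{i+1}}$. This implies the second inequality. For $n=2^{i+1}$, the word $D^{i+1}H^{2^{i+1}}$ is longer than $n$. Thus $\gamma(w)^2\le\lambda^n$ whenever $|w|\le n$, and $N_m\le12^m\lambda^n\le\rho^m\lambda^n$ for $m\le n$. Lemma \ref{lem:est} (ii) now gives the first inequality.
\end{proof}

Here $W=E^{15}$ and $Z$ has four components. Taking $\lambda=10^6>\rho$, we obtain

\begin{thm}\label{thm:example}
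There exists a smooth algebraic Markov chain $(V,\Gamma)$ with $\hl(V,\Gamma)<\hu(V,\Gamma)$, in which $V$ is the blow-up of $E^{15}$ along four disjoint translates of abelian subvarieties.
\end{thm}

The same example applies to the Poincar\'e polynomials $P_n(t)$ of $V_n$. Since $\dim V_n=7n+8$, we have $|\log P_n(t)-\log b(V_n)|\le(14n+16)|\log t|$ for $t>0$. Hence $\frac1n\log P_n(t)$ has no limit if $28|\log t|<\log(\lambda/\rho)$. For large $\lambda$, this covers any given compact interval of positive $t$.

\section{Linear systems arising from computations}

In order to prescribe the growth rates, we replace the words $D^iH^{2^i}$ by words which certify the result of a computation. The alphabet and the dimension will be independent of the computation.

Let $\Delta$ be a finite alphabet and $R$ a finite set of pairs of nonempty words over $\Delta$. A rewriting step replaces a factor $v$ of a word by $v'$, where $(v,v')\in R$. We use two sets of binary digits $\{0,1\}$ and $\{0',1'\}$, and write $\bar x$ for the value of a string $x$ of digits. We denote the set of nonnegative integers by $\Z_+$. Polynomial time always refers to inputs written in binary.

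\begin{lem}[cf. \cite{Po2}]\label{lem:post}
There exist an alphabet $\Delta\supset\{0,1,0',1',\$,f\}$ and a set $R$ as above with the following property. For each $S\subset\Z_+^2$ decidable in polynomial time, there is $p\in\Delta^*$ such that, for $x\in\{0,1\}^*$ and $y\in\{0',1'\}^*$, the word $pxy\$$ can be rewritten to $f$ if and only if $(\bar x,\bar y)\in S$. In that case a number of steps polynomial in $|xy|$ suffices.
\end{lem}

\begin{proof}
Fix a deterministic universal one-tape Turing machine with polynomial overhead (cf. \cite[Chapter 1]{AB}). Write a configuration between two end markers, the right one being $\$$, with the state in front of the scanned cell. The transitions of the machine, including the extension of the tape at an end marker, are given by finitely many rewriting rules. Let $f$ be the accepting state, and add the rules $(cf,f)$ and $(fc,f)$ for all tape symbols and end markers $c$. The word $p$ consists of the left marker, the initial state and a program for $S$.
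\end{proof}

We fix $\Delta$ and $R$. Take a new symbol $\#$, and put
$$
P=R\cup\{(c,c)\mid c\in\Delta\cup\{\#\}\},\qquad
\A=\{0,1,0',1',e,H,I\}\sqcup P .
$$
Define homomorphisms $g_1,g_2:\A^*\to(\Delta\cup\{\#\})^*$ as follows. For a symbol $(v,v')\in P$, put $g_1(v,v')=v$ and $g_2(v,v')=v'$. The map $g_1$ erases all other symbols. The map $g_2$ fixes the four digits, sends $e$ to $\$\#$, and erases $H$ and $I$.

Fix a prime $B>|\Delta|+1$ and identify the symbols of $\Delta\cup\{\#\}$ with distinct nonzero digits in base $B$. Let $[v]$ be the integer with base $B$ expansion $v$. Since no digit is zero, the map $v\mapsto[v]$ is injective, and
\begin{equation}\label{eq:adic}
B^{|v'|+1}\ \text{ does not divide }\ [v]-[v']\qquad\text{if } v\ne v'.
\end{equation}
Indeed, the last $|v'|+1$ digits of $[v']$ are a zero followed by $v'$, and those of $[v]$ are of this form only if $v=v'$.

Let $S$ and $p$ be as in Lemma \ref{lem:post}. We define four functions on $\A^*$.
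\begin{enumerate}
\item $r_1(w)=0$ if $w\in\{0,1\}^*\{0',1'\}^*\,e\,P^*H^*I^*$, and $r_1(w)=1$ otherwise.
\item $r_2(w)=\bar x-|w|_H$, where $x$ is the string of the symbols $0,1$ occurring in $w$.
\item $r_3(w)=\bar y-|w|_I$, where $y$ is the string of the symbols $0',1'$ occurring in $w$.
\item $r_4(w)=[p\,g_2(w)]-[g_1(w)f\#]$.
\end{enumerate}
All four are register functions. For $r_1$ one uses the indicators of the states of a finite automaton. For the others, one uses the fact that appending a fixed string of digits is an affine operation. The word $p$ enters only through the initial value $[p]$ of one register.

Let $\lambda>1$ be a power of $B$, and let $\MM(S,\lambda)$ be the linear system given by \eqref{eq:gcd} for $r_1,\dots,r_4$. Its alphabet and its dimension $d$ do not depend on $S$ or $\lambda$. From now on, $d$, $\mu$ and $\rho$ are therefore absolute constants. A word is said to be {\it valid} if $r_1,\dots,r_4$ all vanish on it.

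\begin{lem}\label{lem:valid}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A valid word $w$ ends in $H^kI^l$, where $(k,l)=(|w|_H,|w|_I)$ belongs to $S$, and $\gamma(w)=\lambda^k$.
\item Every $(k,l)\in S$ comes in this way from a valid word whose length exceeds $k+l$ by at most a polynomial in $\log(k+l+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $r_1,r_2,r_3$ vanish exactly on the words $w=xy\,e\,z\,H^kI^l$ with $z\in P^*$, $\bar x=k$ and $\bar y=l$. Put $v=pxy\$$. The condition $r_4(w)=0$ reads
$$
v\,\#\,g_2(z)=g_1(z)\,f\,\#.
$$
Cut $z$ at the occurrences of $(\#,\#)$ into pieces $z_0,\dots,z_m$, and compare the segments between the symbols $\#$ on the two sides. The equation holds if and only if $z_m$ is empty and
\begin{equation}\label{eq:history}
(v,g_2(z_0),\dots,g_2(z_{m-1}))=(g_1(z_0),\dots,g_1(z_{m-1}),f).
\end{equation}
Each $g_1(z_i)$ can be rewritten to $g_2(z_i)$. Hence \eqref{eq:history} implies that $v$ can be rewritten to $f$, so that $(k,l)\in S$. The value of $\gamma(w)$ is given by \eqref{eq:gcd}.

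Conversely, let $(k,l)\in S$ and let $x,y$ be the shortest binary expansions of $k,l$. Take a derivation $v=v_0,v_1,\dots,v_m=f$ with polynomially many steps. The words $v_i$ have polynomial length. For $i<m$ there is $z_i\in P^*$ of length at most $|v_i|$ with $g_1(z_i)=v_i$ and $g_2(z_i)=v_{i+1}$. These pieces satisfy \eqref{eq:history}.
\end{proof}\begin{lem}\label{lem:invalid}
There is an absolute constant $Q\ge2$ such that $\gamma(w)\le Q^{|w|+1}$ for every word $w$ which is not valid.
\end{lem}

\begin{proof}
If one of $r_1(w),r_2(w),r_3(w)$ is nonzero, then $\gamma(w)\le2^{|w|}$. Suppose that $r_4(w)\ne0$. The number $\gamma(w)$ divides both $r_4(w)$ and a power of the prime $B$. By \eqref{eq:adic}, we have $\gamma(w)\le B^{|g_1(w)|+2}$. We may take $Q=B^L$, where $L\ge2$ bounds the lengths of the words $g_1(a)$, $a\in\A$.
\end{proof}

Put
\begin{equation}\label{eq:h0}
\sigma=\rho Q^2,\qquad h_0=\log(13\sigma).
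\end{equation}
Let $k:\Z_+\to\Z_+$ be computable in polynomial time, with $k(n)\le n$ for all $n$. The set
$$
S_k=\{(k(n),n-k(n))\mid n\in\Z_+\}
$$
is decidable in polynomial time. Put
\begin{equation}
\phi(n)=n\log d+2k(n)\log\lambda .
\end{equation}

\begin{cor}\label{cor:N}
For the linear system $\MM(S_k,\lambda)$, we have
\begin{equation}\label{eq:upper}
N_m\le2Q^2\sum_{\nu=0}^m\sigma^{m-\nu}e^{\phi(\nu)}\qquad\text{for all } m\in\Z_+ .
\end{equation}
Both of its chains satisfy
\begin{equation}\label{eq:lower}
\log b(V_n)\ge\phi(n-\lceil\sqrt n\,\rceil)\qquad\text{for all large } n.
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{lem:invalid}, the words which are not valid contribute at most $Q^2(d|\A|Q^2)^m\le Q^2\sigma^m$ to $N_m$. There are at most $|\A|^{m-\nu}$ valid words of length $m$ which belong to the pair $(k(\nu),\nu-k(\nu))$, and each of them contributes $d^{\,m-\nu}e^{\phi(\nu)}$. Since $\phi(0)=0$, we get \eqref{eq:upper}.

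Let $n$ be large and put $\nu=n-\lceil\sqrt n\,\rceil$. Lemma \ref{lem:valid} provides a valid word $w$ with $\nu\le|w|\le n-2$ and $\gamma(w)=\lambda^{k(\nu)}$. Hence \eqref{eq:lower} follows from Lemma \ref{lem:est} (i).
\end{proof}

\section{The values of the homological entropy}

It remains to choose the function $k$. The case $\theta_-=\theta_+$ of the next lemma is known (\cite{ZW}); we include a proof.

\begin{lem}\label{lem:seq}
Let $0<\theta_-\le\theta_+<1$, where $\theta_-$ is a $\Sigma_2$-number and $\theta_+$ is a $\Pi_2$-number. There is a computable sequence of rational numbers $\theta_j\in[0,1]$ such that
$$
\liminf_{j\to\infty}\theta_j=\theta_-,\qquad
\limsup_{j\to\infty}\theta_j=\theta_+,\qquad
\lim_{j\to\infty}(\theta_{j+1}-\theta_j)=0 .
$$
If $\theta_-=\theta_+$ and this number is lower semicomputable, one may also require that $\theta_j\le\theta_+$ for all $j$.
\end{lem}

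\begin{proof}
Take computable rational sequences with $\liminf s_j=\theta_-$ and $\limsup t_j=\theta_+$. If $\theta_-<\theta_+$, choose a rational number $c$ strictly between them, and alternate the terms $\min(s_j,c)$ and $\max(t_j,c)$.

If $\theta_-=\theta_+=\theta$, put
$$
s_{i,n}=\min_{i\le j\le n}s_j,\qquad t_{i,n}=\max_{i\le j\le n}t_j,\qquad
c_n=\max_{i\le n}\min(s_{i,n},t_{i,n}).
$$
Given $\varepsilon>0$, choose $i_0$ such that $s_j>\theta-\varepsilon$ and $t_j<\theta+\varepsilon$ for $j\ge i_0$. For large $n$, both $s_{i_0,n}$ and $t_{i_0,n}$ are within $\varepsilon$ of $\theta$. Since $s_{i,n}$ is nondecreasing and $t_{i,n}$ is nonincreasing in $i$, so is $c_n$ within $\varepsilon$ of $\theta$. Hence $c_n\to\theta$.

In either case, we have a sequence with the right limit inferior and limit superior. Truncate it to $[0,1]$, and insert $j$ equally spaced terms between its $j$-th and $(j+1)$-st terms. For the last assertion, use instead a nondecreasing computable sequence of nonnegative rational numbers converging to $\theta_+$.
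\end{proof}

Let $h_0\le\eta_-\le\eta_+<\infty$, where $\eta_-$ is a $\Sigma_2$-number and $\eta_+$ is a $\Pi_2$-number. Choose a power $\lambda$ of $B$ with $\log d+2\log\lambda>\eta_+$, and put
$$
\theta_\pm=\frac{\eta_\pm-\log d}{2\log\lambda}.
$$
As $\log d$ and $\log\lambda$ are computable, Lemma \ref{lem:seq} applies to these numbers. Fix a machine which prints the resulting sequence $\theta_1,\theta_2,\dots$, completing at most one term in each step, and put $\theta_0=0$. Let $j(n)$ be the number of terms completed within $\lfloor\log_2\log_2(n+4)\rfloor$ steps. The function $j$ is nondecreasing and takes all sufficiently large values. Moreover $j(n)-j(\nu)\le1$ for $\sqrt n\le\nu\le n$. Define
\begin{align*}
k(n)&=\max\{0,\ \lfloor n\theta_{j(n)}\rfloor-\lceil\sqrt n\,\rceil\},\\
q(n)&=\log d+2\theta_{j(n)}\log\lambda .
\end{align*}
The function $k$ is computable in polynomial time and satisfies $k(n)\le n$. We have
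\begin{gather}
\liminf_{n\to\infty}q(n)=\eta_-,\qquad\limsup_{n\to\infty}q(n)=\eta_+,\label{eq:q1}\\
\phi(n)=nq(n)+O(\sqrt n),\qquad
\lim_{n\to\infty}\ \max_{\sqrt n\le\nu\le n}|q(\nu)-q(n)|=0.\label{eq:q2}
\end{gather}
By \eqref{eq:lower} and \eqref{eq:q2}, both chains of $\MM(S_k,\lambda)$ satisfy
\begin{equation}\label{eq:q3}
\frac1n\log b(V_n)\ge q(n)-o(1).
\end{equation}

\begin{lem}\label{lem:clocked}
The clocked chain of $\MM(S_k,\lambda)$ satisfies $\frac1n\log b(V_n)=q(n)+o(1)$.
\end{lem}

\begin{proof}
Since $\rho\le\sigma$, Lemma \ref{lem:est} (ii) and \eqref{eq:upper} give
$$
\log b(V_n)\le\max_{0\le\nu\le n}\{(n-\nu)\log\sigma+\phi(\nu)\}+O(\log n).
$$
For large $n$ we have $\log\sigma\le q(n)$, because $\log\sigma<h_0\le\eta_-$. If $\nu<\sqrt n$, the expression in braces is at most $nq(n)+O(\sqrt n)$. If $\nu\ge\sqrt n$, then $\phi(\nu)=\nu q(n)+o(n)$ uniformly in $\nu$ by \eqref{eq:q2}, and the expression is at most $nq(n)+o(n)$. The reverse inequality is \eqref{eq:q3}.
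\end{proof}

Together with \eqref{eq:q1}, Theorem \ref{thm:chain} and Lemma \ref{lem:comp}, this proves

\begin{thm}\label{thm:pairs}
Let $h_0\le\eta_-\le\eta_+<\infty$. There exists a smooth algebraic Markov chain with $\hl(V,\Gamma)=\eta_-$ and $\hu(V,\Gamma)=\eta_+$ if and only if $\eta_-$ is a $\Sigma_2$-number and $\eta_+$ is a $\Pi_2$-number.
\end{thm}

We next suppose that $\eta_-=\eta_+=\eta$ is lower semicomputable, and choose the sequence in Lemma \ref{lem:seq} with $\theta_j\le\theta_+$. In the unclocked chain, the blocks $\alpha w\omega$ may be concatenated freely. We show that this does not raise the growth rate.

\begin{lem}\label{lem:unclocked}
With this choice, the unclocked chain of $\MM(S_k,\lambda)$ has homological entropy $\eta$.
\end{lem}

\begin{proof}
If $k(\nu)>0$, then $\phi(\nu)-\eta\nu\le-2\sqrt\nu\log\lambda\le-\sqrt\nu$. If $k(\nu)=0$, then $\phi(\nu)-\eta\nu=\nu(\log d-\eta)\le-\nu\le-\sqrt\nu$. Hence for $z=e^{-\eta}$,
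$$
\sum_{\nu\ge0}e^{\phi(\nu)}z^\nu\le1+\int_0^\infty e^{-\sqrt x}\,dx=3 .
$$
By \eqref{eq:h0} we have $\sigma z\le\frac1{13}$. It follows from \eqref{eq:upper} that
$$
N(z)\le\frac{6Q^2}{1-\sigma z}\le12Q^2,\qquad
\mu zN(z)\le12\sigma z<1 .
$$
Lemma \ref{lem:est} (iii) shows that $\sum_nb(V_n)e^{-\eta n}$ converges, so that $\hu(V,\Gamma)\le\eta$. On the other hand, $\hl(V,\Gamma)\ge\eta$ by \eqref{eq:q1} and \eqref{eq:q3}.
\end{proof}

The unclocked chain is smooth and mixing by Theorem \ref{thm:chain}. Combining the preceding lemma with Lemma \ref{lem:mix}, we obtain

\begin{thm}\label{thm:mixing}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The homological entropy of a smooth mixing algebraic Markov chain exists and is lower semicomputable.
\item Every lower semicomputable number $\eta\ge h_0$ is the homological entropy of a smooth mixing algebraic Markov chain.
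\end{enumerate}
\end{thm}

For instance, if $\eta\ge h_0$ is an integer, the series $\sum_nb(V_n)z^n$ has integer coefficients and the transcendental radius of convergence $e^{-\eta}$. Hence the Betti numbers of a smooth mixing chain need not satisfy any linear recurrence with constant coefficients, although its Euler characteristics do.

We close by removing the constant $h_0$, at the price of irreducibility.

\begin{prop}\label{prop:all}
Let $0<\eta_-\le\eta_+<\infty$. There exists an algebraic Markov chain with $\hl=\eta_-$ and $\hu=\eta_+$ if and only if $\eta_-$ is a $\Sigma_2$-number and $\eta_+$ is a $\Pi_2$-number. The chain may be chosen so that all its varieties of words are nonsingular.
\end{prop}

\begin{proof}
The necessity is Lemma \ref{lem:comp}. For the sufficiency, take an integer $L$ with $L\eta_-\ge h_0$. Theorem \ref{thm:pairs} gives a smooth chain $(V,\Gamma)$ with growth rates $L\eta_-$ and $L\eta_+$. Put $V'=V\times\Z/L\Z$. Let $\Gamma'$ consist of the pairs $((v,i),(v',i+1))$ such that $(v,v')\in\Gamma$ if $i=0$, and $v=v'$ if $i\ne0$. Then $V'_n$ is a disjoint union of $L$ varieties, each isomorphic to $V_m$ or $V_{m+1}$, where $m=1+\lfloor(n-1)/L\rfloor$. By Lemma \ref{lem:mix},
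$$
b(V_m)\le b(V'_n)\le L\,b(V_{m+1}).
$$
Hence the growth rates of $(V',\Gamma')$ are $\eta_-$ and $\eta_+$.
\end{proof}

\end{document}
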